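\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\gl}{\underline\gamma}
\newcommand{\gh}{\overline\gamma}
\newcommand{\Lmon}{L^{\mathrm{mon}}}
\newcommand{\Lrule}{L^{\mathrm{rule}}}
\newcommand{\Lmech}{L^{\mathrm{mech}}}

\title{The Price of Unmuddled Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how accurately a designer can allocate on the basis of manipulable data when she may commit to any rule or mechanism. The setting is the one that Frankel and Kartik (2022) solve for linear rules: an agent privately knows his natural action and his gaming ability, and the designer minimizes squared error. With manipulability $m$ and maximal penalty $P$, the least loss is of order $\min\{1,m^2\}$ for rules and $\min\{1,m^2,m/P\}$ for mechanisms that request actions at random. When manipulation is cheap, penalties are unrestricted, and the two traits are independent, monotone rules recover nothing about the natural action, arbitrary rules recover exactly one bit, and mechanisms recover everything. A cube-root formula gives the penalty and the waste that high accuracy requires.
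\end{abstract}

\section{Introduction}

Many allocations rest on data that the people being evaluated can alter. Lenders read credit files, employers read applications, and search engines read web pages. If everyone were equally good at improving the record, the evaluator could subtract the inflation. People differ in this respect, however, so a strong record may reflect either quality or skill at gaming. \citet{FK19} call the resulting information muddled. Generative AI makes the problem more pressing by lowering the cost of gaming. \citet{GS25}, for example, report that tailored job applications became weaker signals once a machine could write them.

The established response is commitment. \citet{FK22} show that a designer should commit to underuse manipulable data, and \citet{Ball25} shows how she should weight several manipulable features. Both optimize over linear rules. Without that restriction the designer faces a multidimensional screening problem without transfers, and the accuracy she can attain has remained an open question. The most recent evidence is pessimistic. In a related hiring model, \citet{QY26} prove that the value of reports vanishes under every admission rule as gaming ability becomes dispersed. It is therefore unclear how much of the information loss is caused by manipulation itself, and how much by the instruments the designer has been allowed.

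To answer this question, I keep the preferences of \citet{FK22} and remove the restriction on the designer. An agent has a natural action and a gaming ability. He pays a quadratic cost to depart from his natural action, and that cost falls with his ability and with a common manipulability parameter $m$. He wants a high allocation, while the designer wants the allocation to match his natural action. She may use a \emph{rule}, which is any function from actions to allocations. She may also use a \emph{mechanism}, which first hears a claim and then requests an action, possibly at random. The lowest allocation she can impose is $-P$. The case $P=\infty$ corresponds to the original model.

First, I determine the order of the optimal loss at all parameter values. It is $\min\{1,m^2\}$ for rules, whatever the penalty, and $\min\{1,m^2,m/P\}$ for mechanisms. With unrestricted penalties, the designer can therefore approach her full-information outcome at every level of manipulability. A lottery over requested actions can make a false claim arbitrarily costly, even though every action is cheap to produce.

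The second finding concerns costly manipulation. As $m\to0$, the best rule loses $m^2$ times the expected conditional variance of gaming ability given the natural action. Linear rules match this to leading order exactly when the regression of gaming ability on the natural action is affine. In that case, and in that limit, the usual restriction is harmless.

The main finding concerns cheap manipulation. As $m\to\infty$, incentive compatibility forces all types to take actions of nearly the same size, on the scale that matters for separating natural actions. Only the direction of the action can still carry information about the natural action. A monotone rule offers one direction, an arbitrary rule offers two, and a lottery offers a continuum of average directions. I characterize the limiting loss in each class, for any dependence between the two traits and any growth rate of the penalty. If the natural action is uniform and independent of gaming ability, and penalties are unrestricted, the three classes explain shares $0$, $3/4$ and $1$ of its variance. If the penalty grows more slowly than $m$, none of them explains anything.

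Accuracy is costly in welfare terms. As the loss vanishes, the least product of the loss and the expected manipulation cost converges to an explicit positive constant, proportional to $m$. The same calculation gives the exact leading term of the loss under a large finite penalty.

Finally, I show that mechanisms approach the full-information outcome with several features and with upward manipulation only. For symmetric convex costs, they do so at every $m$ if and only if the marginal cost of manipulation is unbounded. I do not obtain a closed-form optimum at fixed intermediate values of $m$ and $P$. There the loss is determined up to constants that depend only on the type distribution.

\paragraph{Related literature.}
The method comes from the study of peer review by \citet{Achim26}. He shows that a fixed reward difference requires ever larger costly actions as those actions become cheap. He then combines the two incentive constraints between a pair of types to prove that rewards are equalized when actions stay bounded, and reduces the limit to a simpler problem with an ordering constraint. I apply this argument to two-dimensional types and unbounded actions. The same pair of constraints now equalizes the size of the action, and the ordering constraint becomes convexity with a restriction on one partial derivative.

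The environment goes back to \citet{PT96} and \citet{FK19}. Besides solving for linear scores, \citet{Ball25} constructs nonlinear equilibria of the one-feature signaling game that can improve on the linear equilibrium. That nonlinearity can help is thus his observation. What I add is the exact limit of the gain. The closest result for unrestricted rules is the collapse theorem of \citet{QY26}. They allow general one-sided convex costs, covariates and a capacity constraint, and they derive a second-order expansion of welfare, which I do not attempt. Their rewards are bounded, their two traits are conditionally independent, and their applicants choose their own reports. The small-penalty case of Theorem~\ref{thm:cheap} is the counterpart of their theorem here. It extends the collapse to random requests and dependent traits, and the other cases identify the penalty scale at which the collapse ends.

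The class of mechanisms is that of \citet{PRS24}, who build on \citet{Myerson82} and point out that random requests can be valuable. Related devices are the random evidence requests of \citet{GR04}, the randomized classifiers of \citet{BG20}, and the multiple costly signals of \citet{DS22}. My lotteries turn manipulation costs into a proper scoring rule \citep{Savage71}, and their reliance on large penalties recalls \citet{Mirrlees99}. The use of convex potentials follows \citet{Rochet87}. The cube-root formula has the same form as the quantization formula of \citet{PD51}.

\section{Model}\label{sec:model}

This section describes the agent, the instruments available to the designer, and her problem.

\paragraph{Types and payoffs.}
The agent privately knows his type $\theta=(\eta,\gamma)$, where $\eta$ is his natural action and $\gamma$ his gaming ability. If he takes action $x\in\R$ and receives allocation $y\in\R$, his payoff is
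\[
u(x,y;\theta)=y-\frac{(x-\eta)^2}{2m\gamma},\qquad m>0.
\]
The designer observes $x$. Her loss is $\E[(y-\eta)^2]$.

\begin{assumption}[Type distribution]\label{ass:f}
Types have a continuous, strictly positive density $f$ on $\Theta=[-h,h]\times[\gl,\gh]$, where $h>0$ and $0<\gl<\gh$.
\end{assumption}

Centering the natural actions at zero is a normalization. The two traits may be dependent. I write $f_\eta$ for the marginal density of $\eta$.

\paragraph{Penalties.}
Allocations cannot fall below $-P$, where $P\in[2h,\infty]$. The agent can therefore secure $-P$ by taking his natural action. When $P=\infty$, every real allocation is available.

\paragraph{Rules.}
A \emph{rule} is a function $Y:\R\to\R$ with $Y\ge-P$, together with a measurable selection of a best response for every type. It is \emph{monotone} if $Y$ is nondecreasing. Randomizing the allocation at a given action adds nothing, because replacing it by its mean preserves incentives and lowers the loss.

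\paragraph{Mechanisms.}
A \emph{mechanism} measurably assigns to each report $\theta$ a distribution of pairs $(x,y)$ with finite second moments and $y\ge-P$. Expectation under this distribution is written $\E_\theta$. After the report, the designer draws a pair, requests $x$, and offers $y$. An agent who refuses receives $-P$. Truthful reporting and compliance are optimal when
\begin{equation}\label{eq:IC}
\E_\theta\,u(x,y;\theta)\ \ge\ \E_{\theta'}\max\{u(x,y;\theta),-P\}
\qquad\text{for all }\theta,\theta'\in\Theta,
\end{equation}
and I require this of every mechanism. The constraint allows the agent to misreport and then refuse selectively. A rule is a mechanism whose distributions are degenerate.

\paragraph{The designer's problem.}
Let $\Lmon(m,P)$, $\Lrule(m,P)$ and $\Lmech(m,P)$ be the infimum of the loss over monotone rules, rules and mechanisms. A constant rule is feasible, so
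\[
\Lmech\le\Lrule\le\Lmon\le\Var(\eta).
\]
The lower bounds on $\Lmech$ use only two consequences of~\eqref{eq:IC}: no type gains by imitating another and complying, and every type expects at least $-P$. They therefore also hold for any equilibrium of any procedure with these two properties, including signaling games with communication or an intermediary.

\section{Separating Natural Actions}\label{sec:separation}

I begin with a restriction that every mechanism must satisfy. I then show how lotteries exploit the freedom it leaves, and determine the order of the optimal loss.

\subsection{Equalization of action sizes}

For a given mechanism, define the mean allocation, the mean action and the size of the action by
\[
y(\theta)=\E_\theta y,\qquad \mu(\theta)=\E_\theta x,\qquad \sigma(\theta)=(\E_\theta x^2)^{1/2}.
\]
Take two types $\theta$ and $\theta'$, and use primes for the values at $\theta'$. Their constraints against imitating each other combine to give
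\begin{equation}\label{eq:pair}
m\gamma(y'-y)+\eta(\mu'-\mu)\ \le\ \frac{\sigma'^2-\sigma^2}{2}\ \le\ m\gamma'(y'-y)+\eta'(\mu'-\mu).
\end{equation}

\begin{proposition}[Equalization]\label{prop:equal}
In every mechanism, any two types satisfy
\[
|\sigma'-\sigma|\le 2h+\sqrt{2m\gh\,|y'-y|}.
\]
\end{proposition}

To see this, suppose $d=\sigma'-\sigma>2h$. Since $|\mu|\le\sigma$ and $|\mu'|\le\sigma'$, the second inequality in~\eqref{eq:pair} gives $(d-2h)(\sigma+\sigma')\le2m\gh|y'-y|$. The bound follows from $\sigma+\sigma'\ge d-2h$.

The importance of the proposition lies in a comparison of scales. Bounded differences in allocations permit action sizes to differ by order $\sqrt m$. By~\eqref{eq:pair}, however, the natural action competes with gaming ability only when mean actions differ by order $m$. It is therefore convenient to define
\[
\xi=\mu/m,\qquad s=\sigma/m,\qquad g(\theta)=\gamma y(\theta)+\eta\xi(\theta)-\tfrac m2s(\theta)^2.
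\]
Inequality~\eqref{eq:pair} says that $g(\theta')\ge g(\theta)+(\xi(\theta),y(\theta))\cdot(\theta'-\theta)$. Hence the \emph{potential} $g$ is convex, and
\begin{equation}\label{eq:gradient}
(g_\eta,g_\gamma)=(\xi,y)\quad\text{almost everywhere},\qquad |\xi|\le s.
\end{equation}
When $m$ is large, Proposition~\ref{prop:equal} makes $s$ nearly constant across types. A rule has $\xi=\pm s$, whereas a lottery can place $\xi$ anywhere between these two values. Participation limits the common size, since
\begin{equation}\label{eq:IR}
\E_\theta(x-\eta)^2\le2m\gamma\bigl(P+y(\theta)\bigr).
\end{equation}

\subsection{Amplifying the cost of a false claim}

Fix $K\ge1$ and consider the following procedure. The agent makes a claim $\alpha\in[-h,h]$ and is offered the allocation $\alpha$. The designer requests $x=h+d$, where $d$ is random with
\begin{equation}\label{eq:amplify}
\E d=K(\alpha+2h),\qquad \E d^2=K(\alpha-h)^2+9K^2h^2.
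\end{equation}
Specifically, $d$ equals $\E d^2/\E d$ with probability $(\E d)^2/\E d^2\le1$ and equals zero otherwise. Expanding the square gives
\[
\E(x-\eta)^2=K(\alpha-\eta)^2+\text{a term that does not depend on }\alpha.
\]
The agent thus treats his claim as an action whose manipulability is $m/K$. If he intends to comply, he claims $\min\{\eta+m\gamma/K,h\}$. Moreover, $d\le4h+9Kh$, so every request satisfies $0\le x-\eta\le15Kh$ and costs at most $113K^2h^2/(m\gl)$. This proves the following.

\begin{proposition}[Amplification]\label{prop:amplify}
If $K\ge1$ and $P\ge h+113K^2h^2/(m\gl)$, every type is willing to comply with every request in~\eqref{eq:amplify}. The resulting mechanism gives $|y-\eta|\le m\gh/K$ for every type.
\end{proposition}

The mechanism uses only the bounds of the type space, and it never asks anyone to go below his natural action. Gaming ability still scales the cost of every claim, but it has no bearing on which claim is cheapest. As $K$ grows, the choice of the cheapest claim dominates the choice of the best allocation.

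\subsection{The order of the optimal loss}

No other design improves on this construction, or on the simplest linear rules, by more than a constant factor.

\begin{theorem}[Order of the optimal loss]\label{thm:order}
There are constants $0<c<C$, depending only on the type distribution, such that for every $m>0$ and $P\in[2h,\infty]$,
\begin{align*}
c\min\{1,m^2\}&\le\Lrule(m,P)\le\Lmon(m,P)\le C\min\{1,m^2\},\\
c\min\{1,m^2,m/P\}&\le\Lmech(m,P)\le C\min\{1,m^2,m/P\}.
\end{align*}
In particular, $\Lmech(m,\infty)=0<\Lrule(m,\infty)$ for every $m$.
\end{theorem}

The proof is in Appendix~\ref{sec:proofs}, as are those of all later results. The lower bounds rest on convexity. An allocation close to $\eta$ requires $g_{\eta\gamma}$ to be near one and $g_{\gamma\gamma}$ to be near zero, on average. A convex function can do both only if $g_{\eta\eta}$ is large, so mean actions must vary widely with $\eta$. For a mechanism, participation limits that variation. For a rule, equalization limits it except where the action changes sign, however large the penalty.

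\section{Manipulability and Attainable Accuracy}\label{sec:limits}

Theorem~\ref{thm:order} leaves the constants undetermined, and they decide how much information survives. This section finds them at the two ends of the range of manipulability.

\subsection{Costly manipulation}

When $m$ is small, the rule $Y(x)=x$ overallocates by $m\gamma$. The designer can subtract the part of this error that the action predicts. She cannot do better.

\begin{theorem}[Costly manipulation]\label{thm:costly}
Let $m_n\to0$ and $P_n\in[2h,\infty]$. Then
\[
\lim_n\frac{\Lmon(m_n,P_n)}{m_n^2}=\lim_n\frac{\Lrule(m_n,P_n)}{m_n^2}=\E[\Var(\gamma\mid\eta)].
\]
If $m_nP_n\to0$, the same limit holds for $\Lmech$.
\end{theorem}

For comparison, a linear rule with slope $\beta$ and the best intercept loses $\Var((\beta-1)\eta+m\beta^2\gamma)$. This is at least $m^2\beta^4$ times the residual variance from the linear regression of $\gamma$ on $\eta$. The optimal slope tends to one, and $\beta=1-m\Cov(\eta,\gamma)/\Var(\eta)$ attains the bound to leading order. Linear rules are therefore asymptotically optimal among all rules if and only if $\E[\gamma\mid\eta]$ is affine.

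\subsection{Cheap manipulation}

As $m\to\infty$, the scaled size $s$ becomes a constant $a$. The least able type can afford it only if $ma^2/(2\gl)$ is at most about $P$. This suggests that the designer's limiting problem is to choose a potential subject to a restriction on $g_\eta$.

For a convex function $g$ on the interior of $\Theta$, let $\mathcal L(g)=\E[(g_\gamma-\eta)^2]$. For $r\in[0,\infty]$, define
\begin{align*}
V(r)&=\inf\{\mathcal L(g):\ g\text{ convex},\ |g_\eta|\le a\text{ a.e.\ for some finite }a\le r\},\\
D(r)&=\inf\{\mathcal L(g):\ g\text{ convex},\ |g_\eta|=a\text{ a.e.\ for some finite }a\le r\}.
\end{align*}
The number $V(0)=D(0)$ is the loss from the best nondecreasing function of gaming ability alone.

\begin{theorem}[Cheap manipulation]\label{thm:cheap}
Let $m_n\to\infty$ and $\sqrt{2\gl P_n/m_n}\to r\in[0,\infty]$. Then
\[
\Lmon(m_n,P_n)\to V(0),\qquad \Lrule(m_n,P_n)\to D(r),\qquad \Lmech(m_n,P_n)\to V(r).
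\]
\end{theorem}

Two conclusions hold for every type distribution. A monotone rule can in the limit use only what gaming ability reveals about the natural action, however severe the available penalty. The same is true of every mechanism when the penalty grows more slowly than $m$. This covers signaling games in which the allocation is a posterior mean, since it then lies in $[-h,h]$.

\subsection{One bit of information}

The equality constraint in $D$ has a simple meaning. For a random variable $Z$, let
\[
Q(Z)=\inf_{p,p'}\E\min\{(Z-p)^2,(Z-p')^2\}
\]
be the least loss of a designer who may ask one truthfully answered yes-or-no question about $Z$. Write $Q(\eta\mid\gamma)$ for this quantity under the conditional distribution of $\eta$.

\begin{corollary}[One bit]\label{cor:bit}
For every type distribution, $D(r)\ge\E[Q(\eta\mid\gamma)]$ for all $r$, and $V(\infty)=0$. If $\eta$ and $\gamma$ are independent, then
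\[
V(0)=\Var(\eta),\qquad D(\infty)=Q(\eta),
\]
and $0<V(r)<\Var(\eta)$ for $0<r<\infty$.
\end{corollary}

The bit is easy to collect. The designer accepts only the two actions $\tau\pm R$ and rewards the higher one by an additional $\Delta$. The agent takes the higher action when $\eta>\tau-m\gamma\Delta/(2R)$. For large $R$, he reveals whether his natural action exceeds $\tau$, almost regardless of his ability. The substance of the corollary is that no rule collects more in the limit. For uniform $\eta$ we have $Q(\eta)=\Var(\eta)/4$, which gives the shares stated in the introduction. Under independence, the last claim also shows that all information is lost under mechanisms exactly when $P/m\to0$.

\section{Penalties and Welfare}\label{sec:price}

Mechanisms can make the loss small. This section finds the exact rate at which penalties and manipulation costs buy accuracy.

\subsection{The penalty needed for accuracy}

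Suppose that $\xi$ rises with the claim at rate $r\omega(\alpha)$. After correcting for average gaming ability, the designer makes an error of about $(\gamma-\E[\gamma\mid\eta])/(r\omega(\eta))$. Since $\xi$ must stay in $[-r,r]$, she has a budget $\int\omega\le2$ to spread over claims. She spends more of it where agents are numerous and their abilities are dispersed. Define
\[
v(\eta)=f_\eta(\eta)\Var(\gamma\mid\eta),\qquad J=\int_{-h}^hv(\eta)^{1/3}\,d\eta.
\]
The choice $\omega=2v^{1/3}/J$ minimizes $\int v/\omega^2$, with value $J^3/4$. The next theorem shows that this design is asymptotically optimal among all mechanisms.

\begin{theorem}[Price of accuracy]\label{thm:price}
Let $P_n<\infty$, $P_n/m_n\to\infty$ and $m_nP_n\to\infty$. Then
\[
\Lmech(m_n,P_n)=\bigl(1+o(1)\bigr)\,\frac{J^3}{8\gl}\,\frac{m_n}{P_n}.
\]
The bound is attained by mechanisms in which the agent claims only his natural action and each claim leads to a lottery over two actions.
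\end{theorem}

The theorem includes the case of a fixed technology and a growing penalty. If $\eta$ is uniform and independent of $\gamma$, the leading term is $h^2\Var(\gamma)\,m/(2\gl P)$. When manipulation becomes twice as easy, the penalty must double to keep accuracy unchanged.

\subsection{The waste needed for accuracy}

The penalty is never imposed in equilibrium, but the requested actions are taken. Let $W=\E[(x-\eta)^2/(2m\gamma)]$ be their expected cost.

\begin{proposition}[Accuracy and waste]\label{prop:waste}
Fix $m$. For any sequence of mechanisms, with any penalties, whose losses $L_n$ tend to zero,
\[
\liminf_nL_nW_n\ge\frac{mJ^3}{8}\,\E[1/\gamma].
\]
Some sequence attains this bound.
\end{proposition}

Waste therefore diverges as the allocation becomes exact, and a designer who places positive weight on the agent's costs stops short of full accuracy. Cheaper manipulation raises the cost of a given high level of accuracy, because the requested actions must grow faster than their price falls.

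\section{Richer Data and Other Technologies}\label{sec:extensions}

\subsection{Several features}

Following \citet{Ball25}, suppose there are $k$ features, with $\eta_j\in[-h,h]$, $\gamma_j\in[\gl,\gh]$ and cost $\sum_j(x_j-\eta_j)^2/(2m\gamma_j)$. The designer wants to allocate $q(\eta)$, where $q$ is $\Lambda$-Lipschitz.

\begin{proposition}[Several features]\label{prop:features}\leavevmode
\begin{enumerate}[(i)]
\item If $K\ge1$ and $P\ge\max|q|+113kK^2h^2/(m\gl)$, some mechanism gives $|y-q(\eta)|\le2m\gh\Lambda^2/K$ for every type.
\item Suppose $k=2$, the two gaming abilities are equal, $q(\eta)=\eta_1$ and $P=\infty$. For every $\varepsilon>0$, some rule gives $|y-\eta_1|\le\varepsilon$ for every type.
\end{enumerate}
\end{proposition}

The second part explains the one-bit limit. In the plane, actions of a given size have a continuum of directions. A second feature can thus replace the lottery even if it says nothing about quality.

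\subsection{Other cost functions}

Return to one feature. The last result separates the roles of symmetry and curvature.

\begin{proposition}[Manipulation technology]\label{prop:costs}\leavevmode
\begin{enumerate}[(i)]
\item The bounds on $\Lmech$ in Theorem~\ref{thm:order} also hold for the one-sided cost $(x-\eta)_+^2/(2m\gamma)$.
\item Let the cost be $\kappa(x-\eta)/(m\gamma)$, where $\kappa:\R\to\R$ is even, convex and not identically zero, with $\kappa(0)=0$. Restrict attention to lotteries with finite expected cost. If $\kappa$ has unbounded slope, then $\Lmech(m,\infty)=0$ for every $m$. Otherwise $\Lmech(m,\infty)\to V(0)>0$ as $m\to\infty$.
\end{enumerate}
\end{proposition}

With bounded marginal cost, a higher natural action gives only a bounded cost advantage on any task. That advantage vanishes as manipulation becomes cheap, and no penalty can restore it.

\section{Conclusion}

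How much a designer can learn from manipulable data depends on what she can ask and what she can threaten. Linear rules are close to optimal when manipulation is costly and gaming ability has an affine regression on the natural action. When manipulation is cheap, incentives equalize the size of actions and leave only their direction to reveal natural actions. Monotone rules then use nothing beyond gaming ability, arbitrary rules add at most one bit, and random requests can recover the natural action entirely.

This recovery has a price. Penalties must grow in proportion to manipulability, and waste must grow in inverse proportion to the remaining error. Where large penalties are unavailable, the pessimistic conclusions drawn from linear rules extend to every mechanism.

\newpage
\appendix
\section{Proofs}\label{sec:proofs}

Throughout, $\|\cdot\|$ is the Lebesgue $L^2$ norm on $\Theta$, and $\|\cdot\|_B$ is the norm on a subset $B$. The letters $c$ and $C$ denote positive constants that depend only on the type distribution. By Jensen's inequality and Assumption~\ref{ass:f}, the loss of a mechanism is at least $\E[(y(\theta)-\eta)^2]\ge c\|y-\eta\|^2$. Call a mechanism \emph{admissible} if its loss is at most $2\Var(\eta)$. Admissible mechanisms satisfy $\|y\|\le C$, and lower bounds need only be proved for them. In limit arguments I first pass to a subsequence that realizes the relevant lower limit, and then take further subsequences without comment.

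Three facts about convex functions on an open convex set $O\subset\R^2$ are used.
\begin{enumerate}[(C1)]
\item If the gradients of convex functions $g_n$ are bounded in $L^2$ on each compact subset of $O$, their subgradients are uniformly bounded on each compact subset. Indeed, if $p\in\partial g_n(\theta)$, monotonicity of the subdifferential gives $|\nabla g_n|\ge|p|/\sqrt2$ a.e.\ on a quarter of any disc in $O$ centered at $\theta$. After subtracting constants, a subsequence then converges locally uniformly to a convex function \citep[Theorem~10.9]{Rockafellar70}.
\item If convex functions $g_n$ converge pointwise to $g$, $\theta_n\to\theta$, and $g$ is differentiable at $\theta$, then any $p_n\in\partial g_n(\theta_n)$ converge to $\nabla g(\theta)$ \citep[Theorem~24.5]{Rockafellar70}. Subgradients therefore converge a.e., and uniformly on compact subsets of any open set where $g$ is affine.
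\item If $g$ is convex with gradient $(\xi,y)$, its second derivative in direction $(-t,1)$ is nonnegative. Thus $t^2\partial_\eta\xi-2t\,\partial_\eta y+\partial_\gamma y\ge0$ in the sense of distributions, for every $t\in\R$.
\end{enumerate}

\subsection{Four supporting lemmas}

The first lemma turns Proposition~\ref{prop:equal} into a single action size for the whole population. Put $\varepsilon(m)=m^{-1}+m^{-1/2}$.

\begin{lemma}[Common size]\label{lem:size}
For every admissible mechanism there is a number $a\ge0$ with $\|s-a\|\le C\varepsilon(m)$. If $P<\infty$, then for every $\delta\in(0,\gh-\gl]$,
\[
a\le\sqrt{2(\gl+\delta)P/m}+C_\delta\,\varepsilon(m),
\]
where $C_\delta$ depends only on $\delta$ and the type distribution.
\end{lemma}

\begin{proof}
Since $\|y\|\le C$, for each $\delta$ there is a type $\theta_\delta$ with $\gamma\le\gl+\delta$ and $|y(\theta_\delta)|\le C_\delta$. Let $a=s(\theta_{\gh-\gl})$. Proposition~\ref{prop:equal} gives
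\[
|s(\theta)-a|\le\frac{2h}{m}+\sqrt{\frac{2\gh(|y(\theta)|+C)}{m}}.
\]
Integrating the square proves the first claim. The display also gives $|s(\theta_\delta)-a|\le C_\delta\varepsilon(m)$. By Minkowski's inequality and~\eqref{eq:IR},
\[
\sigma(\theta_\delta)\le h+\sqrt{2m(\gl+\delta)(P+C_\delta)}.
\]
Dividing by $m$ proves the second claim.
\end{proof}

For a sequence of mechanisms, $a_n$ denotes these numbers and $b_n=1+1/m_n$. Note that $\varepsilon(m_n)\le2b_n$. The next lemma describes rules whose actions are large.

\begin{lemma}[Two directions]\label{lem:sign}
Consider admissible rules with $a_n/b_n\to\infty$. Along a subsequence, there is $\tau\in[-h,h]$ with the following property. Let $\Theta_\pm$ be the set of interior types with $\pm(\eta-\tau)>0$. On each compact subset of $\Theta_\pm$, we have $\xi_n=\pm s_n$ for all large $n$.
\end{lemma}

\begin{proof}
The function $g_n/a_n$ has gradient $(\xi_n/a_n,y_n/a_n)$. For a rule $|\xi_n|=s_n$, so Lemma~\ref{lem:size} gives $|\xi_n|/a_n\to1$ in $L^2$. Also $y_n/a_n\to0$ in $L^2$. By (C1) and (C2), a subsequence converges, up to constants, to a convex function with $g_\gamma=0$ and $|g_\eta|=1$ a.e. Such a function equals $|\eta-\tau|$ plus a constant, for some $\tau\in[-h,h]$. By (C2), $\xi_n/a_n\to\pm1$ uniformly on compact subsets of $\Theta_\pm$.
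\end{proof}

The remaining two lemmas bound the loss in terms of the variation in mean actions. The first gives its order and the second its leading constant.

\begin{lemma}[Accuracy requires variation in actions]\label{lem:variation}
For each open rectangle $B\subset\Theta$ there is $c_B>0$ such that every convex function on $B$ with gradient $(\xi,y)$, and every constant $\xi_0$, satisfy
\[
\|y-\eta\|_B\ge c_B\min\{1,\ 1/\|\xi-\xi_0\|_B\}.
\]
\end{lemma}

\begin{proof}
Let $X=\|\xi-\xi_0\|_B$ and $Z=\|y-\eta\|_B$, and assume both are finite. Fix a smooth $\varphi\ge0$ with compact support in $B$ and integral one, and let $A=\|\nabla\varphi\|_B$. Test (C3) against $\varphi$, using $\int\varphi_\eta\,\eta=-1$ and $\int\varphi_\gamma\,\eta=\int\varphi_\eta=0$. For $t>0$ this gives
\[
2t\le-t^2\!\int\varphi_\eta(\xi-\xi_0)+2t\!\int\varphi_\eta(y-\eta)-\int\varphi_\gamma(y-\eta)\le A(t^2X+2tZ+Z).
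\]
If $AZ\le1/2$, then $t\le At^2X+AZ$ for all $t>0$. Hence $X>0$, and $t=1/(2AX)$ gives $Z\ge1/(4A^2X)$.
\end{proof}

\begin{lemma}[Leading term of the loss]\label{lem:leading}
Let $I\subset(-h,h)$ be an open interval and $B=I\times(\gl,\gh)$. Let $g_n$ be convex on $B$ with gradient $(\xi_n,y_n)$, let $r_n\to\infty$, and let $c_n$ be constants. Suppose $r_n\|y_n-\eta\|_B$ is bounded and $(\xi_n-c_n)/r_n$ is bounded in $L^2$ on each compact subset of $B$. Then, along a subsequence, $(\xi_n-c_n)/r_n$ converges a.e.\ to a nondecreasing function $\psi(\eta)$ with $\psi'>0$ a.e., and
\[
\liminf_nr_n^2\,\E[(y_n-\eta)^2\mathbf 1_B]\ge\int_I\frac{v(\eta)}{\psi'(\eta)^2}\,d\eta.
\]
If $I=(-h,h)$ and $|\psi|\le1$, the right side is at least $J^3/4$.
\end{lemma}

\begin{proof}
The idea is to pass to the limit in (C3). The limiting inequality forces the rescaled error to rise with gaming ability at a minimum rate.

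\emph{Step 1: Take limits.}
Apply (C1) and (C2) to $(g_n-c_n\eta)/r_n$. Its $\gamma$-derivative tends to zero, so its limit is a convex function of $\eta$ alone. Let $\psi$ be the derivative of that limit. Then $(\xi_n-c_n)/r_n\to\psi$ a.e., and boundedly on compact sets. We may also assume that $w_n=r_n(y_n-\eta)$ converges weakly in $L^2(B)$ to some $w$.

Use (C3) with $t/r_n$ in place of $t$ and multiply by $r_n$:
\[
t^2\partial_\eta(\xi_n/r_n)-2t\,\partial_\eta y_n+\partial_\gamma w_n\ge0.
\]
Since $y_n\to\eta$ in $L^2(B)$, the limit is $t^2\,d\psi-2t+\partial_\gamma w\ge0$, where $d\psi$ is the Stieltjes measure of $\psi$.

\emph{Step 2: Fix the natural action.}
Let $\zeta\ge0$ be smooth, with compact support in $(\gl,\gh)$ and integral one, and put $w_\zeta(\eta)=-\int w(\eta,\gamma)\zeta'(\gamma)\,d\gamma$. Testing against products of $\zeta$ and a function of $\eta$ shows that $t^2d\psi+(w_\zeta-2t)\,d\eta$ is a nonnegative measure on $I$. So is its absolutely continuous part, which gives
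\[
w_\zeta(\eta)\ge2t-t^2\psi'(\eta)\qquad\text{for a.e.\ }\eta.
\]
Outside a single null set, this holds for all rational $t$ and all $\zeta$ in a countable $C^1$-dense family, and hence for all $t$ and $\zeta$. Maximizing over $t$ yields $\psi'(\eta)>0$ and $w_\zeta(\eta)\ge1/\psi'(\eta)$. Therefore $\gamma\mapsto w(\eta,\gamma)-\gamma/\psi'(\eta)$ agrees a.e.\ with a nondecreasing function.

\emph{Step 3: Integrate.}
A nondecreasing function of $\gamma$ has nonnegative covariance with $\gamma$. Thus $\Cov(w,\gamma\mid\eta)\ge\Var(\gamma\mid\eta)/\psi'(\eta)$, and the Cauchy--Schwarz inequality gives $\E[w^2\mid\eta]\ge\Var(\gamma\mid\eta)/\psi'(\eta)^2$. Integrating over $I$ and using weak lower semicontinuity of the norm proves the bound. For the last claim, $\int\psi'\le2$, and H\"older's inequality gives $J^3\le(\int v/\psi'^2)(\int\psi')^2$.
\end{proof}

\subsection{Proofs of the main results}

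\begin{proof}[\textbf{Proof of Theorem~\ref{thm:order}}]
The upper bounds come from three explicit designs. The lower bounds apply Lemma~\ref{lem:variation}, with the variation in actions controlled by participation for mechanisms and by equalization for rules.

\emph{Step 1: Establish the upper bounds.}
A constant rule loses $\Var(\eta)$. Under $Y(x)=\max\{x,-P\}$ the agent chooses $\eta+m\gamma$, because its payoff $\eta+m\gamma/2$ exceeds $-P$. The loss is $m^2\E[\gamma^2]$. Both rules are monotone, so $\Lmon\le C\min\{1,m^2\}$.

For finite $P$, let $K^2=m\gl P/(226h^2)$. If $K\ge1$, Proposition~\ref{prop:amplify} applies because $P\ge h+P/2$, and it gives $\Lmech\le m^2\gh^2/K^2\le Cm/P$. If $K<1$, then $m^2\le Cm/P$, and the bound for rules suffices. For $P=\infty$, let $K\to\infty$ in Proposition~\ref{prop:amplify}.

\emph{Step 2: Bound the loss of a mechanism from below.}
Let $P<\infty$ and take an admissible mechanism. By~\eqref{eq:IR}, $(\mu-\eta)^2\le2m\gh(P+y)$. Since $\|y\|\le C$ and $P\ge2h$,
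\[
\|\xi\|\le C\bigl(1/m+\sqrt{P/m}\bigr).
\]
Lemma~\ref{lem:variation}, with $B$ the interior of $\Theta$ and $\xi_0=0$, gives a loss of at least $c\min\{1,m^2,m/P\}$.

\emph{Step 3: Bound the loss of a rule from below.}
If no constant works, there are parameters $(m_n,P_n)$ and admissible rules with $b_n\|y_n-\eta\|\to0$. If $a_n/b_n$ is bounded along a subsequence, Lemma~\ref{lem:size} gives $\|\xi_n\|=O(b_n)$ there. Otherwise Lemma~\ref{lem:sign} provides a rectangle $B$ on which $\xi_n=\pm s_n$ with a fixed sign, so that $\|\xi_n\mp a_n\|_B=O(b_n)$. In both cases Lemma~\ref{lem:variation} bounds $b_n\|y_n-\eta\|$ away from zero, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:costly}}]
Lemma~\ref{lem:leading} gives the lower bound once we know that actions converge to natural actions. For rules with unrestricted penalties, this convergence has to be derived from incentive compatibility.

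\emph{Step 1: Construct a monotone rule.}
Let $p:\R\to\R$ be smooth with compact support, and set $Y(x)=\max\{x-mp(x),-P\}$. For small $m$ this rule is monotone, and the natural action yields more than $-P$. A best response exists and satisfies $x-\eta=m\gamma(1-mp'(x))$. Hence $y-\eta=m(\gamma-p(\eta))+O(m^2)$, uniformly over types. Letting $p$ approximate $\E[\gamma\mid\eta]$ in $L^2$ proves the upper bound for all three classes.

\emph{Step 2: Treat mechanisms with $m_nP_n\to0$.}
Take mechanisms within $m_n^3$ of the optimum, and set $r_n=1/m_n$. By Step~1, $r_n\|y_n-\eta\|$ is bounded. By~\eqref{eq:IR}, $\xi_n/r_n=\mu_n\to\eta$ in $L^2$. Lemma~\ref{lem:leading} applies with $\psi(\eta)=\eta$, and $\int v=\E[\Var(\gamma\mid\eta)]$.

\emph{Step 3: Treat rules.}
Take rules within $m_n^3$ of the optimum, with actions $x_n=m_n\xi_n$, and again set $r_n=1/m_n$. If $m_na_n$ is bounded, let $I=(-h,h)$ and $c_n=0$. If $m_na_n\to\infty$, use Lemma~\ref{lem:sign}, let $I$ be an interval on one side of $\tau$, and let $c_n=\pm a_n$ with the corresponding sign. In either case Lemma~\ref{lem:size} verifies the hypotheses of Lemma~\ref{lem:leading}. So $x_n-m_nc_n\to\psi(\eta)$ a.e.\ on $I\times(\gl,\gh)$, where $\psi$ is strictly increasing. We may assume that $y_n\to\eta$ a.e.\ as well.

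Fix a $\gamma$ at which both limits hold for almost every $\eta$, and take two such points $\eta<\eta'$. Their actions satisfy $x_n'-x_n\to\psi(\eta')-\psi(\eta)>0$. Dividing~\eqref{eq:pair} by this difference gives
\[
\eta\le\frac{x_n+x_n'}{2}-\frac{m_n\gamma(y_n'-y_n)}{x_n'-x_n}\le\eta'.
\]
The last fraction tends to zero, so $m_nc_n$ is bounded. This excludes the case $m_na_n\to\infty$. In the remaining case $\eta\le(\psi(\eta)+\psi(\eta'))/2\le\eta'$. Letting $\eta'\downarrow\eta$ at continuity points of $\psi$ gives $\psi(\eta)=\eta$ a.e., and Lemma~\ref{lem:leading} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cheap}}]
Steps 1 and 2 take limits of nearly optimal designs. Steps 3 to 5 show that every potential allowed in the limiting problem can be approximately implemented.

\emph{Step 1: Prove the lower bounds when the common size converges.}
Take nearly optimal designs in one of the three classes, and suppose $a_n\to a<\infty$. Lemma~\ref{lem:size} gives $s_n\to a$ in $L^2$ and, on letting $\delta\downarrow0$, also $a\le r$. By (C1) and (C2), the potentials converge, up to constants, to a convex $g$, and $(\xi_n,y_n)\to\nabla g$ a.e. By Fatou's lemma, the limiting loss is at least $\mathcal L(g)$.

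For mechanisms, $|g_\eta|\le a$, so $\mathcal L(g)\ge V(r)$. For rules, $|g_\eta|=a$, so $\mathcal L(g)\ge D(r)$. Under a monotone rule no type chooses $x<\eta$, so $\xi_n\ge-h/m_n$ and $g_\eta=a$. Then $g-a\eta$ depends only on $\gamma$, and $\mathcal L(g)\ge V(0)$.

\emph{Step 2: Prove the lower bounds when the common size diverges.}
If $a_n\to\infty$, then $r=\infty$ by Lemma~\ref{lem:size}. For mechanisms there is nothing to prove, since $V(\infty)=0$. Indeed, $g=(\eta+t\gamma)^2/(2t)$ has $g_\gamma=\eta+t\gamma$ and bounded $g_\eta$ for every $t>0$.

For rules, apply Lemma~\ref{lem:sign}. On $\Theta_\pm$, the convex function $g_n\mp a_n\eta$ has gradient $(\xi_n\mp a_n,y_n)$, whose first component tends to zero in $L^2$ on compact subsets. By (C1) and (C2), $y_n\to\phi_\pm(\gamma)$ a.e.\ on $\Theta_\pm$, for nondecreasing functions $\phi_\pm$. For monotone rules $\Theta_-$ is empty, because $\xi_n\ge-h/m_n$, and Fatou's lemma gives the bound $V(0)$.

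For general rules, truncate $\phi_\pm$ to $[-h,h]$, which can only lower the loss. If $\Theta_\pm$ is empty, set $\phi_\pm=0$. Let $G_\pm$ be antiderivatives, and for $a>0$ define
\begin{equation}\label{eq:branches}
g^a(\eta,\gamma)=\max\{G_+(\gamma)+a(\eta-\tau),\ G_-(\gamma)-a(\eta-\tau)\}.
\end{equation}
This function is convex with $|g^a_\eta|=a$ a.e. As $a\to\infty$, $g^a_\gamma\to\phi_\pm$ boundedly a.e.\ on $\Theta_\pm$. By Fatou's lemma, the limiting loss of the rules is at least $\lim_a\mathcal L(g^a)\ge D(\infty)$.

\emph{Step 3: Attain $V(0)$ with monotone rules.}
It suffices to implement a step function of $\gamma$ with values $-h\le y_1<\dots<y_N\le h$ and jumps at $\gl<t_2<\dots<t_N<\gh$. Put $z_1=0$ and $z_i=z_{i-1}+t_i(y_i-y_{i-1})$. Away from the jumps, the step function then selects the unique maximizer of $\gamma y_i-z_i$.

For $i\ge2$ let $x_i=\sqrt{2mz_i}$, which exceeds $h$ for large $m$. Set $Y=y_1$ below $x_2$ and $Y=y_i$ on $[x_i,x_{i+1})$, with $x_{N+1}=\infty$. Each type chooses his natural action or one of the $x_i$. His payoff from option $i$, multiplied by $\gamma$, is $\gamma y_i-z_i+O(m^{-1/2})$. The allocation thus converges boundedly a.e.\ to the step function. This settles monotone rules, the case $r=0$, and all potentials with $a=0$.

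\emph{Step 4: Reduce to finitely many options.}
Let $g$ be allowed in $V(r)$ or $D(r)$, with $\mathcal L(g)<\infty$ and $a>0$. I make three changes, each of which alters $\mathcal L(g)$ by an arbitrarily small amount.

First, multiply $g$ by a number slightly below one, so that $a<r$. Second, replace $g$ by $g(\theta_0+\lambda(\theta-\theta_0))/\lambda$, where $\theta_0$ is the center of $\Theta$ and $\lambda<1$ is close to one. This preserves the restriction on $g_\eta$ and makes the gradient bounded. The loss changes little because dilation is continuous in $L^2$.

Third, choose a dense sequence of interior points at which $g$ is differentiable and the restriction on $g_\eta$ holds. The maximum of the first $N$ tangent planes converges pointwise to $g$. By (C2), its gradient converges boundedly a.e. We may therefore assume that
\[
g(\theta)=\max_{i\le N}\{\gamma y_i+\eta\xi_i-z_i\},
\]
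with $|\xi_i|\le a$ for mechanisms and $|\xi_i|=a$ for rules. Subtracting a constant from $g$ makes every $z_i\ge0$. Among planes with the same $(\xi_i,z_i)$, keep only one with the largest $y_i$. Almost every type then has a unique maximizer.

\emph{Step 5: Implement the options.}
Let $\sigma_i=\sqrt{m^2a^2+2mz_i}=ma+O(1)$. In the mechanism, option $i$ offers $y_i$ and requests $\pm\sigma_i$, with probabilities chosen so that the mean request is $m\xi_i$. Every request costs every type at most
\[
\frac{(\sigma_i+h)^2}{2m\gl}=\frac{ma^2}{2\gl}+O(1).
\]
Since $a<r$, for large $n$ every type prefers complying with any request to receiving $-P_n$. His payoff from option $i$, multiplied by $\gamma$, is $\gamma y_i+\eta\xi_i-z_i$ plus a term independent of $i$. The mechanism therefore implements $g_\gamma$ a.e.

For the rule, set $Y(x_i)=y_i$ at the distinct points $x_i=\sign(\xi_i)\sigma_i$. Elsewhere set $Y=-P_n$, or a sufficiently low finite number if $P_n=\infty$. By the same cost bound, every type chooses some $x_i$. He maximizes $\gamma y_i+\eta x_i/m-z_i$, and $x_i/m\to\xi_i$. The allocation converges boundedly a.e.\ to $g_\gamma$.
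\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:bit}}]
Let $g$ be convex with $|g_\eta|=a$ a.e. It is the supremum of its tangent planes at points where this equality holds. Grouping the planes by the sign of their $\eta$-slope gives
\[
g=\max\{G_+(\gamma)+a\eta,\ G_-(\gamma)-a\eta\},
\]
where $G_\pm$ are convex and one branch may be absent. For almost every $\gamma$, the allocation $g_\gamma$ thus takes at most two values, outside a null set of $\eta$. Hence $\mathcal L(g)\ge\E[Q(\eta\mid\gamma)]$. Step~2 of the preceding proof shows that $V(\infty)=0$.

Now assume independence. No function of $\gamma$ predicts $\eta$ better than its mean, so $V(0)=\Var(\eta)$. The nearer of two levels is selected by a threshold in $\eta$. Taking constant $\phi_\pm$ in~\eqref{eq:branches} therefore gives $D(\infty)\le Q(\eta)$, which matches the lower bound. For $0<r<\infty$, Lemma~\ref{lem:variation} gives $V(r)>0$. Finally, $g=t(\eta+\gamma)^2/2+t'\gamma$ is allowed in $V(r)$ for small $t>0$. With the best $t'$, its loss is $(1-t)^2\Var(\eta)+t^2\Var(\gamma)$, which is below $\Var(\eta)$ for small $t$.
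\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:price}}]
Let $r_n=\sqrt{2\gl P_n/m_n}$. The hypotheses imply $P_n\to\infty$, $r_n\to\infty$ and $\varepsilon(m_n)/r_n\to0$. The claim is that $r_n^2\Lmech(m_n,P_n)\to J^3/4$. I suppress the index $n$ in the construction.

\emph{Step 1: Construct the menu.}
The functions $\omega=2v^{1/3}/J$ and $e(\alpha)=\E[\gamma\mid\eta=\alpha]$ are continuous, and $\omega$ is strictly positive on $[-h,h]$. Define $\rho$ by
\[
m\rho=\sqrt{2m\gl(P-h)}-5h-2\sqrt{mh\gh},
\]
so that $\rho/r\to1$. For a claim $\alpha\in[-h,h]$, put
\[
\psi(\alpha)=-1+\int_{-h}^\alpha\omega(t)\,dt,\qquad z(\alpha)=\int_0^\alpha\bigl(e(t)+\rho\,t\,\omega(t)\bigr)dt.
\]
Then $|\psi|\le1$ and $|z|\le Z:=h(\gh+2\rho)$. Let $\sigma(\alpha)^2=m^2\rho^2+2m(z(\alpha)+Z)$. The claim $\alpha$ is offered the allocation $\alpha$ and a request for $\pm\sigma(\alpha)$, with mean $m\rho\psi(\alpha)$. This lottery exists because $\sigma(\alpha)\ge m\rho$.

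\emph{Step 2: Check compliance and compute the loss.}
We have $\sigma(\alpha)^2\le(m\rho+4h)^2+4mh\gh$, and so $\sigma(\alpha)+h\le\sqrt{2m\gl(P-h)}$. Every request costs at most $P-h$, and every type is willing to comply with it.

The agent therefore maximizes $\gamma\alpha+\eta\rho\psi(\alpha)-z(\alpha)$, whose derivative is $\gamma-e(\alpha)-\rho\omega(\alpha)(\alpha-\eta)$. At any maximizer, including an endpoint,
\[
\rho\,|\alpha-\eta|\le\frac{|\gamma-e(\alpha)|}{\omega(\alpha)}.
\]
Thus $\alpha\to\eta$ uniformly. By continuity, the upper limit of $\rho^2$ times the loss is at most $\int v/\omega^2=J^3/4$.

\emph{Step 3: Prove the lower bound.}
Take mechanisms within $r_n^{-3}$ of the optimum. By Step~2, $r_n\|y_n-\eta\|$ is bounded. Lemma~\ref{lem:size} gives $\limsup a_n/r_n\le1$ and $\|s_n-a_n\|/r_n\to0$. Since $|\xi_n|\le s_n$, Lemma~\ref{lem:leading} applies with $I=(-h,h)$ and $c_n=0$, and its limit function is bounded by one in absolute value. The lower limit of $r_n^2$ times the loss is at least $J^3/4$.
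\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:waste}}]
Since $L_n\to0$, Lemma~\ref{lem:variation} gives $\|\xi_n\|\to\infty$. By Lemma~\ref{lem:size}, $\|s_n-a_n\|$ is bounded, so $a_n\to\infty$ and
\[
W_n=\E\left[\frac{m^2s_n^2-2m\eta\xi_n+\eta^2}{2m\gamma}\right]=\frac{ma_n^2}{2}\bigl(\E[1/\gamma]+o(1)\bigr).
\]
Along any subsequence on which $a_n^2L_n$ is bounded, Lemma~\ref{lem:leading} applies with $r_n=a_n$ and $|\psi|\le1$. Hence $\liminf a_n^2L_n\ge J^3/4$, which proves the bound. The mechanisms constructed for Theorem~\ref{thm:price} have $s=\rho+O(1)$ and a loss of at most $(J^3/4+o(1))/\rho^2$, so they attain it as $P\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:features}}]
For (i), let the agent claim $\alpha\in[-h,h]^k$, offer $q(\alpha)$, and use the lottery~\eqref{eq:amplify} for each feature. The bound on $P$ ensures compliance with every request. Up to a term independent of $\alpha$, the expected cost is $\sum_jK(\alpha_j-\eta_j)^2/(2m\gamma_j)$. Comparing an optimal claim with the true one gives $K|\alpha-\eta|^2/(2m\gh)\le\Lambda|\alpha-\eta|$, and the bound follows.

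For (ii), take $R>Kh$ and, for $\alpha\in[-h,h]$, let
\[
x(\alpha)=\bigl(K\alpha,\ \sqrt{R^2+K\alpha^2-K^2\alpha^2}\bigr).
\]
Set $Y(x(\alpha))=\alpha$, and make $Y$ so low elsewhere that every type chooses a point of this curve. Up to a term independent of $\alpha$, the payoff multiplied by $m\gamma$ is
\[
m\gamma\alpha-\tfrac K2(\alpha-\eta_1)^2+\eta_2x_2(\alpha).
\]
Given $K$, choose $R$ so large that the last term varies by at most one. An optimal $\alpha$ then satisfies $K(\alpha-\eta_1)^2/2\le2hm\gh+1$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:costs}}]
The three cases require separate arguments.

\emph{Step 1: Treat the one-sided cost.}
The designs in Step~1 of the proof of Theorem~\ref{thm:order} work unchanged, since their requests never lie below natural actions and the linear rule rewards no downward move. For the lower bound, define
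\[
g(\theta)=\max_{\theta'}\Bigl\{\gamma y(\theta')+\frac{\eta^2-\E_{\theta'}(x-\eta)_+^2}{2m}\Bigr\},
\]
where the maximum is attained at $\theta'=\theta$. Each function in braces is convex in $\theta$. So $g$ is convex, with subgradient $\bigl((\eta+\E_\theta(x-\eta)_+)/m,\ y(\theta)\bigr)$. Participation gives $(\E_\theta(x-\eta)_+)^2\le2m\gh(P+y(\theta))$. Step~2 of that proof now applies verbatim.

\emph{Step 2: Treat costs with unbounded slope.}
Fix $N$ and the thresholds $\tau_i=-h+2hi/N$, $i=1,\dots,N$. The agent states for each $i$ whether $\eta$ exceeds $\tau_i$. His allocation is $-h$ plus $2h/N$ for each positive answer.

For large $R$, put $A_\pm(\eta)=\kappa(R\mp\eta)$ and $p_i=A_-(\tau_i)/(A_+(\tau_i)+A_-(\tau_i))$. The designer draws one question $i$ uniformly. After a positive answer she requests $R$ with probability $p_i$. After a negative answer she requests $-R$ with probability $1-p_i$. Otherwise she requests zero. A finite penalty enforces these requests.

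Answering question $i$ positively adds $2h/N$ to the allocation. It adds $\Delta_i/(Nm\gamma)$ to the expected cost, where
\[
\Delta_i=\bigl[p_iA_+(\eta)-(1-p_i)A_-(\eta)\bigr]+(1-2p_i)\kappa(\eta).
\]
The bracket vanishes at $\eta=\tau_i$. It decreases in $\eta$ at rate at least $\lambda_R$, the right derivative of $\kappa$ at $R-h$. Choose $R$ so that $\lambda_Rh/N>2hm\gh+\kappa(h)$. Every question with $|\eta-\tau_i|\ge h/N$ is then answered truthfully, and at most one question fails this condition. Hence $|y-\eta|\le4h/N$, and $N$ is arbitrary.

\emph{Step 3: Treat costs with slope bounded by $\Lambda$.}
Take admissible mechanisms with $m_n\to\infty$. The payoff multiplied by $\gamma$ is
\[
G_n(\theta)=\max_{\theta'}\bigl\{\gamma y_n(\theta')-\E_{\theta'}\kappa(x-\eta)/m_n\bigr\}.
\]
It is convex in $\gamma$ with derivative $y_n$ a.e., and $(\Lambda/m_n)$-Lipschitz in $\eta$. Let $y$ be a weak $L^2$ limit of $y_n$. In the sense of distributions, $\partial_\gamma y\ge0$ and $\partial_\eta y=\lim\partial_\gamma\partial_\eta G_n=0$. So $y$ is a nondecreasing function of $\gamma$ alone, and weak lower semicontinuity bounds the limiting loss below by $V(0)$. This number is positive by Assumption~\ref{ass:f}.

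For the upper bound, use Step~3 of the proof of Theorem~\ref{thm:cheap} with $x_i>0$ defined by $\kappa(x_i)=mz_i$. Then $|\kappa(x_i-\eta)/m-z_i|\le\Lambda h/m$, and the allocation converges as before.
\end{proof}

\end{document}
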